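\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathsf D}
\newcommand{\op}{^{\mathsf{op}}}
\newcommand{\rev}{^{\mathsf{rev}}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Maschke type theorems for Hopf monoids via Galois maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of B\"ohm's two Maschke type theorems for Hopf monoids on naturally Frobenius map monoidales. In any duoidal category, the Galois map of a bimonoid is a bimodule morphism. If it is invertible, it turns a normalized integral into a bimodule section of the multiplication. The theorem on separability follows from this observation, and the theorem on coseparability is the same result read in the opposite category. No antipode is used.
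\end{abstract}

\maketitle

\section*{Introduction}

Maschke's theorem on group algebras was extended to Hopf algebras by Larson and Sweedler \cite{LS}, and later to many generalizations of Hopf algebras. A common setting for these generalizations was found by B\"ohm and Lack \cite{BL}: they are Hopf monoids in the duoidal category $\B(M,M)$, where $M$ is a naturally Frobenius map monoidale in a monoidal bicategory $\B$. In \cite[Theorems 2.4 and 3.4]{Bohm}, B\"ohm proved that such a Hopf monoid is separable precisely when it has a normalized integral, and coseparable precisely when it has a normalized cointegral. Her proofs build the required splittings from the antipode, use its compatibility with the multiplication and the comultiplication, and check the result in nine large diagrams. They are independent of each other, because the class of duoidal categories $\B(M,M)$ is not closed under taking opposites.

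Here both theorems are derived from one observation. A bimonoid $a$ in an \emph{arbitrary} duoidal category has a Galois map $\beta_i:a\bullet a\to(a\bullet i)\circ a$. It is a morphism of $a$-bimodules, since each of its three factors is. So if it is invertible and $\theta:i\to a\bullet i$ is a normalized left integral, then
$$
a=i\circ a\xrightarrow{\ \theta\circ1\ }(a\bullet i)\circ a\xrightarrow{\ \beta_i^{-1}\ }a\bullet a
$$
is a bimodule section of the multiplication. As this holds in every duoidal category, it may be reversed and dualized at will. The four Galois maps that then occur are, in $\B(M,M)$, whiskerings of the Hopf map and of the co-Hopf map.

The Hopf map of a Hopf monoid is invertible by definition. That the co-Hopf map is invertible too is part of \cite[Theorem 7.4]{BL}. We include a direct proof of this implication in Section \ref{sec:Frob}, so that none of the work is left to a reference; a reader who accepts the published result may skip it. No result of \cite{Bohm} is used.

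Applying the inverse of a Galois map to an integral is a known device. Brzezi\'nski used it for coalgebra-Galois extensions \cite[Proposition 4.5]{Brz}. Related Maschke type theorems are due to Brugui\`eres and Virelizier for Hopf monads \cite[Theorem 6.5]{BV} and to Chemla for left Hopf algebroids \cite{Chemla}. Galois maps of bimonoids in duoidal categories were studied in \cite{BCZ,BL}, and recently in \cite{ABCS}. Our contribution is to observe that their bilinearity alone yields the theorems of \cite{Bohm}, together with a duality between them.

Section \ref{sec:prelim} introduces the Galois maps and shows that they are invertible for Hopf monoids. Separability is treated in Section \ref{sec:sep} and coseparability in Section \ref{sec:cosep}. Section \ref{sec:appl} contains two short applications.

\section{Galois maps of Hopf comonads}\label{sec:prelim}

\subsection{Bimonoids in duoidal categories}

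Let $(\D,\bullet,\circ)$ be a duoidal category \cite[Definition 6.1]{AM}, with $\bullet$-unit $j$, $\circ$-unit $i$ and interchange
$$
\xi:(w\circ x)\bullet(y\circ z)\to(w\bullet y)\circ(x\bullet z).
$$
We omit the associativity and unit constraints, and write $g\cdot f$ for the composite of morphisms. The object $i$ is a $\bullet$-monoid, with multiplication $\xi_0$, and $j$ is a $\circ$-comonoid. The functor $\circ$ is lax monoidal with respect to $\bullet$, and its constraints are monoidal transformations. Hence the $\circ$-product of two $\bullet$-monoids is a $\bullet$-monoid, and $i\circ r=r$ as monoids. Likewise, the $\circ$-product of an $(r,s)$-bimodule and an $(r',s')$-bimodule is an $(r\circ r',s\circ s')$-bimodule.

A \emph{bimonoid} is a $\bullet$-monoid $(a,\mu,\eta)$ with a $\circ$-comonoid structure whose maps $\delta:a\to a\circ a$ and $\varepsilon:a\to i$ are monoid morphisms. For each object $x$ it has two \emph{Galois maps} (cf.\ \cite[Section 3]{BL}):
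\begin{align*}
\beta_x&:=(1\circ\mu)\cdot\xi\cdot(\delta\bullet1):\ a\bullet(x\circ a)\to(a\bullet x)\circ a,\\
\zeta_x&:=(\mu\circ1)\cdot\xi\cdot(1\bullet\delta):\ (a\circ x)\bullet a\to a\circ(x\bullet a).
\end{align*}

The same $a$ is a bimonoid in the duoidal categories $\D\rev:=(\D,\bullet\rev,\circ\rev)$ and $\D\op:=(\D\op,\circ,\bullet)$. In the latter, $i$ and $j$ trade places, and so do $(\mu,\eta)$ and $(\delta,\varepsilon)$. The formulae above show that passing to either of these categories interchanges $\beta_x$ and $\zeta_x$.

\subsection{Monoidal comonads on a map monoidale}

We follow the notation of \cite{BL,Bohm}. In a monoidal bicategory $\B$ with unit $I$, the monoidal product is written as juxtaposition, horizontal composition as a lower dot, and vertical composition as a centered dot. An arrow in a chain of 2-cells is often labelled only by its non-identity component.

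A \emph{map monoidale} is a pseudomonoid $(M,m,u)$ with adjunctions $m\dashv m^*$ and $u\dashv u^*$. We write $\eta_m$ and $\varepsilon_m$ for the unit and counit of the first one. The mates of the constraints of $(m,u)$ make $(m^*,u^*)$ a pseudocomonoid. These constraints, and those of $\B$, are suppressed or written as $\cong$.

The category $\B(M,M)$ is duoidal \cite[Section 3.3]{BL}, with
$$
x\circ y=y.x,\qquad i=1_M,\qquad x\bullet y=m.xy.m^*,\qquad j=u.u^*.
$$
The interchange $\xi:m.xz.wy.m^*\to m.xz.m^*.m.wy.m^*$ inserts $\eta_m$. Its bimonoids are the monoidal comonads on $M$. For a bimonoid $a$, the 2-cells $\mu$ and $\eta$ have mates
\begin{align*}
a_2&=(\mu.m)\cdot(m.aa.\eta_m):m.aa\to a.m, & a_0&:u\to a.u,\\
a^2&=(m^*.\mu)\cdot(\eta_m.aa.m^*):aa.m^*\to m^*.a, & a^0&:u^*\to u^*.a.
\end{align*}
In terms of these, the unit laws of $a$ say that both composites
\begin{equation}\label{eq:unit}
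\begin{gathered}
a\cong m.a1.1u\xrightarrow{a_0}m.aa.1u\xrightarrow{a_2}a.m.1u\cong a,\\
a\cong u^*1.1a.m^*\xrightarrow{a^0}u^*1.aa.m^*\xrightarrow{a^2}u^*1.m^*.a\cong a
\end{gathered}
\end{equation}
are identities. The \emph{Hopf map} and the \emph{co-Hopf map} of $a$ are
\begin{align*}
\hat\beta&:\ m.aa\xrightarrow{m.\delta a}m.aa.a1\xrightarrow{a_2.a1}a.m.a1,\\
\hat\zeta&:\ aa.m^*\xrightarrow{a\delta.m^*}1a.aa.m^*\xrightarrow{1a.a^2}1a.m^*.a.
\end{align*}
Inserting $\eta_m$ and then applying $\mu$ gives $a_2$ or $a^2$, depending on the side on which $\mu$ is applied. So, directly from the definitions,
\begin{equation}\label{eq:whisker}
\beta_x=\hat\beta.1x.m^*\qquad\text{and}\qquad\zeta_x=m.x1.\hat\zeta.
\end{equation}

\subsection{The naturally Frobenius case}\label{sec:Frob}

Let $\pi:m1.1m^*\to m^*.m$ be the adjunct, under $m\dashv m^*$, of
\begin{equation}\label{eq:pi}
m.m1.1m^*\cong m.1m.1m^*\xrightarrow{\varepsilon_m}m,
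\end{equation}
and define $\pi':1m.m^*1\to m^*.m$ symmetrically. The map monoidale $M$ is \emph{naturally Frobenius} if $\pi$ and $\pi'$ are invertible.

\begin{definition}
For a naturally Frobenius map monoidale $M$, a \emph{Hopf monoid} in $\B(M,M)$ is a bimonoid that is a Hopf comonad, that is, whose Hopf map $\hat\beta$ is invertible.
\end{definition}

This is the notion used in \cite{Bohm}. By \cite[Theorem 7.2]{BL} it amounts to the existence of an antipode, which we shall not need.

Two facts about $\pi$ will be used. First, the composites
\begin{equation}\label{eq:mate}
\begin{gathered}
1m^*\xrightarrow{\eta_m}m^*1.m1.1m^*\xrightarrow{\pi}m^*1.m^*.m,\\
1m^*\xrightarrow{\eta_m}1m^*.m^*.m\cong m^*1.m^*.m
\end{gathered}
\end{equation}
are equal, since each is the adjunct of \eqref{eq:pi} under $m.m1\dashv m^*1.m^*$. Second, put $e:=u^*.m$ and $n:=m^*.u$. Then $u^*1.\pi.1u$ and $1u^*.\pi'.u1$ are isomorphisms $e1.1n\cong1$ and $1e.n1\cong1$. Consequently
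\begin{equation}\label{eq:transpose}
\B(I,MM)\to\B(M,M),\qquad V\mapsto e1.1V
\end{equation}
is an equivalence, with pseudo-inverse $x\mapsto1x.n$.

\begin{proposition}[B\"ohm--Lack]\label{prop:coHopf}
The co-Hopf map of a Hopf monoid $a$ in $\B(M,M)$ is invertible. Hence, by \eqref{eq:whisker}, so are all of its Galois maps $\beta_x$ and $\zeta_x$.
\end{proposition}

For an ordinary bialgebra $H$ and an $H$-module $P$, the proof below reads as follows. The operator $f\mapsto(h\mapsto h_1f(h_2))$ on $\Hom(H,P)$ is precomposition with $\hat\zeta$ on module maps $H\otimes H\to P$. It is also postcomposition with the Hopf map on comodule maps $H\to H\otimes P$. Translating Hopf maps into convolution is the idea of \cite[Section 7]{BL} as well.

\begin{proof}
\emph{Step 1: $\hat\zeta$ is a morphism between free modules.} The monoidal category $(\B(M,M),\bullet)$ acts on $\B(M,MM)$ by $x\bullet W:=m1.xW.m^*$, so we may speak of left $a$-modules in $\B(M,MM)$. The functors $1a.(-)$ and $m.(-)$ commute with the actions up to coherent isomorphism. By doctrinal adjunction \cite{Kelly}, the right adjoint $m^*.(-)$ of the latter commutes with them laxly, via the mate
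$$
\pi.xy.m^*:\ x\bullet(m^*.y)\to m^*.(x\bullet y),
$$
and the adjunction lifts to $a$-modules. Since $\pi$ is invertible, $m^*.(-)$ preserves free modules. Thus the domain and the codomain of $\hat\zeta$ are free:
$$
S:=aa.m^*\cong a\bullet(u1.a),\qquad Q:=1a.m^*.a\cong a\bullet(1a.m^*.j).
$$
The 2-cell $a\delta.m^*=a\bullet(u1.\delta)$ is $a$-linear. So is $a^2$, being the adjunct of $\mu:m.S\to a$. Hence $\hat\zeta$ is $a$-linear. By the Yoneda lemma, it suffices to prove that
\begin{equation}\label{eq:precomp}
(-)\cdot\hat\zeta:\ \Hom_a(Q,P)\to\Hom_a(S,P)
\end{equation}
is bijective for every free $a$-module $P$.

\emph{Step 2: \eqref{eq:precomp} is a convolution operator.} Define two functors from $a$-modules in $\B(M,MM)$ to $\B(M,M)$ by
$$
LP:=u^*1.P,\qquad RP:=e1.1(P.u).
$$
Freeness, the adjunction $u\dashv u^*$ and the equivalence \eqref{eq:transpose} give bijections
\begin{align*}
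\Hom_a(S,P)&\cong\Hom(u1.a,P)\cong\Hom(a,LP), & h&\mapsto Lh\cdot s,\\
\Hom_a(Q,P)&\cong\Hom(1a.n,P.u)\cong\Hom(a,RP), & g&\mapsto Rg\cdot q,
\end{align*}
where
$$
s:a\cong u^*1.1a.m^*\xrightarrow{a^0}LS,\qquad q:a\xrightarrow{\pi^{-1}}e1.1(1a.n)\xrightarrow{a_0}RQ.
$$
Using $\eta_m:1u\to m^*.m.1u\cong m^*$ and the action on $P$, define, naturally in $P$,
$$
\tau_P:\ RP.a\cong e1.aP.1u\xrightarrow{\eta_m}e1.aP.m^*=L(a\bullet P)\to LP.
$$
With $LQ\cong a.a$, we have
$$
L\hat\zeta\cdot s=\delta\qquad\text{and}\qquad\tau_Q\cdot(q.a)=1_{a.a}.
$$
Indeed, in the first composite $\delta$ may be applied before $a^0$, and what follows it is $a.(-)$ applied to the second line of \eqref{eq:unit}. In the second composite, the $\pi^{-1}$ in $q$ cancels the $\pi$ in the action on $Q$, while $\eta_m$ and $\mu$ combine to $a_2$. What remains is $a.(-)$ applied to the first line of \eqref{eq:unit}. Therefore, if $g:Q\to P$ corresponds to $f=Rg\cdot q$, then $g\cdot\hat\zeta$ corresponds to
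$$
Lg\cdot\delta=Lg\cdot\tau_Q\cdot(q.a)\cdot\delta=\tau_P\cdot(f.a)\cdot\delta.
$$

For the comonad $(-).a$, the assignment $f\mapsto(f.a)\cdot\delta$ identifies $\Hom(a,x)$ with the set of coalgebra morphisms $a\to x.a$. By coassociativity, it turns the operator $f\mapsto\tau_P\cdot(f.a)\cdot\delta$ into postcomposition with the coalgebra morphism
$$
\tilde\tau_P:=(\tau_P.a)\cdot(RP.\delta):\ RP.a\to LP.a.
$$
It remains to show that $\tilde\tau_P$ is invertible when $P$ is free.

\emph{Step 3: for $P=a\bullet W$, the morphism $\tilde\tau_P$ is an image of $\hat\beta$.} Consider the functor
$$
E:\B(MM,M)\to\B(M,M),\qquad E(F):=e1.FW.1n.
$$
It satisfies $E(F.x1)\cong E(F).x$, naturally in $F$ and $x$. Associativity of $m$ gives $RP\cong E(m.1a)$, hence $RP.a\cong E(m.aa)$. The isomorphism $\pi.1u:m1.1n\to m^*$ gives $E(a.m)\cong LP$.

Under these isomorphisms $\tau_P=E(a_2)$. Indeed, both are of the form
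$$
e1.(m.aa)W.1m^*.1u\longrightarrow e1.(m.aa)W.m^*1.m^*\xrightarrow{\ \mu\ }e1.aW.m^*,
$$
where the first arrow is a whiskering of the first line of \eqref{eq:mate} for $E(a_2)$, and of the second line for $\tau_P$. It follows that
$$
\tilde\tau_P=E(a_2.a1)\cdot E(m.\delta a)=E(\hat\beta),
$$
which is invertible.
\end{proof}

\section{Separability}\label{sec:sep}

In this section and the next, $a$ is a bimonoid in an arbitrary duoidal category $\D$. The monoid $a$ is \emph{separable} if $\mu:a\bullet a\to a$ has an $a$-bimodule section.

Through the monoid morphism $\varepsilon$, the object $i$ is an $(a,i)$-bimodule. Its left action
$$
\kappa:=\xi_0\cdot(\varepsilon\bullet1):\ a\bullet i\to i
$$
is a morphism of $(a,i)$-bimodules.

\begin{definition}[{\cite[Definition 2.1]{Bohm}}]
A \emph{left integral} is a morphism of $(a,i)$-bimodules $\theta:i\to a\bullet i$. It is \emph{normalized} if $\kappa\cdot\theta=1$. A (normalized) \emph{right integral} is a (normalized) left integral in $\D\rev$.
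\end{definition}

If $p$ is an $(a,i)$-bimodule, then $p\circ a$ is an $(a\circ a,i\circ a)$-bimodule. Restricting along the monoid morphisms $\delta:a\to a\circ a$ and $a=i\circ a$, we obtain a functor $(-)\circ a$ from $(a,i)$-bimodules to $a$-bimodules. It takes $i$ to the regular bimodule $a$, because $(\varepsilon\circ1)\cdot\delta=1$.

\begin{lemma}\label{lem:bilinear}
The Galois map $\beta_i:a\bullet a\to(a\bullet i)\circ a$ is a morphism of $a$-bimodules, and $(\kappa\circ1)\cdot\beta_i=\mu$.
\end{lemma}

\begin{proof}
By definition, $\beta_i$ is the composite
$$
a\bullet(i\circ a)\xrightarrow{\delta\bullet1}(a\circ a)\bullet(i\circ a)\xrightarrow{\ \xi\ }(a\bullet i)\circ(a\bullet a)\xrightarrow{1\circ\mu}(a\bullet i)\circ a.
$$
The first arrow is $a$-bilinear because $\delta$ is a monoid morphism. The second is $(a\circ a,i\circ a)$-bilinear by the associativity and naturality of $\xi$. The third is bilinear because $\mu$ is. Finally, $(\kappa\circ1)\cdot\beta_i=(\kappa\circ\mu)\cdot\xi\cdot(\delta\bullet1)$ is the left action on the bimodule $i\circ a=a$, which is $\mu$.
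\end{proof}

\begin{proposition}\label{prop:section}
If $\beta_i$ is invertible and $\theta$ is a normalized left integral, then $\nabla:=\beta_i^{-1}\cdot(\theta\circ1)$ is an $a$-bimodule section of $\mu$.
\end{proposition}

\begin{proof}
Both factors of $\nabla$ are $a$-bimodule morphisms, and
$$
\mu\cdot\nabla=(\kappa\circ1)\cdot(\theta\circ1)=1
$$
by Lemma \ref{lem:bilinear}.
\end{proof}

We write $\D^{a\bullet-\bullet i}$ for the category of $(a,i)$-bimodules, $\D^{-\bullet i}$ for that of right $i$-modules, and so on. A functor $U$ is \emph{separable} \cite{NVV} if the maps $\Hom(p,q)\to\Hom(Up,Uq)$ have retractions $\phi$ that are natural in $p$ and $q$. Part (3) of the next theorem is \cite[Theorem 2.4]{Bohm}.

\begin{theorem}\label{thm:sep}
For a bimonoid $a$ in a duoidal category $\D$, consider the following statements.
\begin{itemize}
\item[(i)] The monoid $(a,\mu,\eta)$ is separable.
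\item[(ii)] $a$ has a normalized left integral.
\item[(iii)] $a$ has a normalized right integral.
\item[(iv)] The forgetful functor $U:\D^{a\bullet-\bullet i}\to\D^{-\bullet i}$ is separable.
\item[(v)] The forgetful functor $U':\D^{i\bullet-\bullet a}\to\D^{i\bullet-}$ is separable.
\item[(vi)] $U$ reflects split epimorphisms.
\item[(vii)] $U'$ reflects split epimorphisms.
\end{itemize}
Then:
\begin{itemize}
\item[(1)] If $\beta_i$ is invertible, then \textup{(i)}, \textup{(ii)}, \textup{(iv)} and \textup{(vi)} are equivalent.
\item[(2)] If $\zeta_i$ is invertible, then \textup{(i)}, \textup{(iii)}, \textup{(v)} and \textup{(vii)} are equivalent.
\item[(3)] If $a$ is a Hopf monoid in $\D=\B(M,M)$, for a naturally Frobenius map monoidale $M$, then all seven statements are equivalent.
\end{itemize}
\end{theorem}

\begin{proof}
(1) The implication (ii)$\Rightarrow$(i) is Proposition \ref{prop:section}. The other three are formal, and we argue as in \cite{Bohm,NVV}.

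(i)$\Rightarrow$(iv). Let $\nabla$ be a bimodule section of $\mu$, and put $c:=\nabla\cdot\eta$. For an $(a,i)$-bimodule $p$ with left action $\rho_p$, set
$$
\nu_p:=(1\bullet\rho_p)\cdot(c\bullet1):\ p\to a\bullet p.
$$
This is natural in $p$ and right $i$-linear. It is left $a$-linear because $(\mu\bullet1)\cdot(1\bullet c)=\nabla=(1\bullet\mu)\cdot(c\bullet1)$, and $\rho_p\cdot\nu_p=1$ because $\mu\cdot c=\eta$. So $\phi(f):=\rho_q\cdot(1\bullet f)\cdot\nu_p$, for $f:Up\to Uq$, defines a natural retraction.

(iv)$\Rightarrow$(vi). If $Uf\cdot g=1$, then $f\cdot\phi(g)=\phi(Uf\cdot g)=1$.

(vi)$\Rightarrow$(ii). The morphism $U\kappa$ has the right $i$-linear section $\eta\bullet1$. Hence $\kappa$ has a bimodule section, which is a normalized left integral.

(2) This is part (1) in $\D\rev$.

(3) Both $\beta_i$ and $\zeta_i$ are invertible by Proposition \ref{prop:coHopf}.
\end{proof}

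\section{Coseparability}\label{sec:cosep}

The comonoid $a$ is \emph{coseparable} if $\delta$ has an $a$-bicomodule retraction, that is, if $a$ is a separable monoid in $\D\op$.

\begin{definition}[{\cite[Definition 3.1]{Bohm}}]
A (normalized) \emph{left cointegral} $a\circ j\to j$ is a (normalized) left integral in $\D\op$. A (normalized) \emph{right cointegral} $j\circ a\to j$ is a (normalized) right integral in $\D\op$.
\end{definition}

We write $\D^{a\circ-\circ j}$ for the category of $(a,j)$-bicomodules, and similarly for other categories of comodules. Part (3) below is \cite[Theorem 3.4]{Bohm}.

\begin{theorem}\label{thm:cosep}
For a bimonoid $a$ in a duoidal category $\D$, consider the following statements.
\begin{itemize}
\item[(i)] The comonoid $(a,\delta,\varepsilon)$ is coseparable.
\item[(ii)] $a$ has a normalized left cointegral.
\item[(iii)] $a$ has a normalized right cointegral.
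\item[(iv)] The forgetful functor $V:\D^{a\circ-\circ j}\to\D^{-\circ j}$ is separable.
\item[(v)] The forgetful functor $V':\D^{j\circ-\circ a}\to\D^{j\circ-}$ is separable.
\item[(vi)] $V$ reflects split monomorphisms.
\item[(vii)] $V'$ reflects split monomorphisms.
\end{itemize}
Then:
\begin{itemize}
\item[(1)] If $\zeta_j$ is invertible, then \textup{(i)}, \textup{(ii)}, \textup{(iv)} and \textup{(vi)} are equivalent.
\item[(2)] If $\beta_j$ is invertible, then \textup{(i)}, \textup{(iii)}, \textup{(v)} and \textup{(vii)} are equivalent.
\item[(3)] If $a$ is a Hopf monoid in $\D=\B(M,M)$, for a naturally Frobenius map monoidale $M$, then all seven statements are equivalent.
\end{itemize}
\end{theorem}

\begin{proof}
Apply parts (1) and (2) of Theorem \ref{thm:sep} in $\D\op$. There the Galois maps $\beta_i$ and $\zeta_i$ are the maps $\zeta_j$ and $\beta_j$ of $\D$, and the functors $U$ and $U'$ are the opposites of $V$ and $V'$. A functor is separable if and only if its opposite is. This proves (1) and (2), and (3) follows by Proposition \ref{prop:coHopf}.
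\end{proof}

\section{Applications}\label{sec:appl}

The five families of examples in \cite[Section 4]{Bohm} are covered by part (3) of Theorems \ref{thm:sep} and \ref{thm:cosep}, so we do not repeat them.

\subsection{Bialgebras}

For a bialgebra $H$ over a field, in Sweedler's notation, $\beta_i(h\otimes k)=h_1\otimes h_2k$ and $\zeta_j(h\otimes k)=hk_1\otimes k_2$. Suppose that $H$ has an antipode $\sigma$. For a normalized left integral $t$ and a normalized left cointegral $\theta$, Proposition \ref{prop:section} and its dual return the classical splittings
$$
k\mapsto t_1\otimes\sigma(t_2)k\qquad\text{and}\qquad h\otimes k\mapsto\theta(h\sigma(k_1))k_2.
$$

The hypothesis on the Galois map cannot simply be dropped. In the bialgebra spanned by the commutative monoid $\{1,x,z\}$, where $x^2=z$ and $z$ is absorbing, $z$ is a normalized integral. But $x-z$ is a non-zero nilpotent, so the algebra is not separable.

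\subsection{Hopf comonads on arbitrary map monoidales}

The Frobenius condition was used only in Proposition \ref{prop:coHopf}. If $a$ is a monoidal comonad with invertible Hopf map on \emph{any} map monoidale, then $\beta_i$ and $\beta_j$ are invertible by \eqref{eq:whisker}. So $a$ is separable exactly when it has a normalized left integral, and coseparable exactly when it has a normalized right cointegral.

\end{document}
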